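# The structure and isomorphism classes of the $q$-Virasoro algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li, Tan and Wang attached a Lie algebra $D(S,\chi)$ to an abelian group $S$ with a character $\chi$. They proved that it is the affine algebra $B_l^{(1)}$ when $\chi$ is injective and $|S|=2l+1$. We determine $D(S,\chi)$ for every finite $S$ and every $\chi$, and prove the converse of their theorem. For arbitrary $S$, when $\chi^2$ has finite order $k\ne1,2,4$, we classify the ideals of the centreless derived algebra and find a canonical affine quotient. We also solve the isomorphism problem for a class containing all injective characters and all the Belov–Chaltikian algebras $D_q$.

## 1. Introduction

Let $S$ be an abelian group and $\chi:S\to\mathbb C^\times$ a character. Put $s(\gamma)=\chi(\gamma)-\chi(-\gamma)$ and $[m]_q=(q^m-q^{-m})/(q-q^{-1})$, with $[m]_{\pm1}=m(\pm1)^{m-1}$. The complex Lie algebra $D=D(S,\chi)$ of [GLTW2] is generated by a central element $\mathbf c$ and elements $D^\alpha(n)$, for $\alpha\in S$ and $n\in\mathbb Z$. The relations are $D^{-\alpha}(n)=-D^\alpha(n)$ and

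$$
\begin{aligned}
[D^\alpha(n),D^\beta(m)]={}&s(m\alpha-n\beta)D^{\alpha+\beta}(n+m)-s(m\alpha+n\beta)D^{\alpha-\beta}(n+m)\\
&+\big([m]_{\chi(\alpha+\beta)}-[m]_{\chi(\alpha-\beta)}\big)\delta_{n+m,0}\,\mathbf c .
\end{aligned}\tag{1}
$$

For $S=\mathbb Z$ and $\chi(1)=q$, this is the $q$-Virasoro algebra $D_q$ of [BC]. Throughout, "affine Kac–Moody algebra" means the derived algebra, without the degree derivation.

### Previous results

For $q$ not a root of unity, $D_q$ was related to vertex algebras in [GLTW1]. The structure theorem of [GLTW2] states that $D\cong B_l^{(1)}$ if $\chi$ is injective and $|S|=2l+1$. For even $|S|$, that paper describes only a quotient of an auxiliary finite-dimensional algebra. Injectivity also excludes $D_q$ itself at roots of unity.

The strongest later results I know are in [GLTW3]. They concern the trigonometric algebra $\widehat D_S$, which generalizes the algebras of [GKL] and is a central extension of $D/\mathbb C\mathbf c$, in general different from $D$. For cyclic $S$ of order $2l+1$, it is again identified with $B_l^{(1)}$. For order $2l$, a surjection onto the loop algebra of $\mathfrak o(l)$ is constructed.

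### New results

Set
$$\omega=\chi^2,\qquad H=\ker\omega,\qquad k=[S:H]\le\infty .$$
Let $F$ be the torsion subgroup of $H$. Put $h=|F|$ and $p=|S[2]|$, where $S[2]=\{\alpha:2\alpha=0\}\subseteq F$.

Write $\mathcal L\mathfrak g=\mathfrak g\otimes\mathbb C[t^{\pm1}]$. Let $\mathcal L^\sigma\mathfrak{so}_k$ be the loop algebra twisted by conjugation by a reflection. For $k=2l\ge6$ it is $D_l^{(2)}$ modulo its centre. Let $\widehat{\mathfrak{so}}_k=\mathcal L\mathfrak{so}_k\oplus\mathbb CK$ be defined by the cocycle
$$\varphi(X,Y)=\tfrac12\operatorname{CT}\operatorname{tr}\big(t\tfrac{dX}{dt}\,Y\big),$$
where CT is the constant term. This is $B_l^{(1)}$ for $k=2l+1\ge3$, with $B_1=A_1$, and $D_l^{(1)}$ for $k=2l\ge6$.

**Theorem A.** *If $S$ is finite and $\chi$ is arbitrary, then*
$$
D\cong
\begin{cases}
\widehat{\mathfrak{so}}_k\oplus(\mathcal L\mathfrak{so}_k)^{p-1}\oplus(\mathcal L\mathfrak{gl}_k)^{(h-p)/2},&k\text{ odd},\\[2pt]
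\widehat{\mathfrak{so}}_k\oplus(\mathcal L\mathfrak{so}_k)^{p/2-1}\oplus(\mathcal L^\sigma\mathfrak{so}_k)^{p/2}\oplus(\mathcal L\mathfrak{gl}_k)^{(h-p)/2},&k\text{ even}.
\end{cases}
$$
*For any pair $(S,\chi)$, finite or not, $D$ is an affine Kac–Moody algebra if and only if $\chi$ is injective and $S$ has finite odd order at least $3$.*

The theorem of [GLTW2] is the case $h=1$. For injective $\chi$ and even order we obtain
$$D\cong\widehat{\mathfrak{so}}_{2l+1}\oplus\mathcal L\mathfrak{so}_{2l+1}\quad(|S|=4l+2),\qquad D\cong\widehat{\mathfrak{so}}_{2l}\oplus\mathcal L^\sigma\mathfrak{so}_{2l}\quad(|S|=4l).$$

The next theorem allows infinite $S$, so it applies to $D_q$ at roots of unity. A $D$-module is *restricted* if, for each $\alpha$ and each vector $w$, we have $D^\alpha(n)w=0$ for $n\gg0$. It is *unitary* if it has a positive definite Hermitian form for which $\mathbf c$ is self-adjoint and $D^\alpha(n)$ has adjoint $-D^\alpha(-n)$.

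**Theorem B.** *Let $S$ be arbitrary and $k<\infty$. There is a surjection $\pi:D\to\widehat{\mathfrak{so}}_k$ with $\pi(\mathbf c)=-K$. If $k\neq1,2,4$, the following hold.*

1. *The ideals of $[D,D]/\mathbb C\mathbf c$ correspond bijectively, preserving inclusion, to the ideals of $\mathbb C[H][t^{\pm1}]$ that are stable under the involution inverting $H$ and fixing $t$.*
2. *The ideal $[D,D]\cap\ker\pi$ is the largest ideal of $[D,D]$ not containing $\mathbf c$.*
3. *On every restricted unitary $D$-module, $[D,D]$ acts through $\widehat{\mathfrak{so}}_k$.*

Call $(S,\chi)$ *admissible* if $3\le k\le\infty$ and either $S$ is finitely generated or $\ker\chi$ is finite. Tildes denote the data of a second pair.

**Theorem C.** *For admissible pairs, $D(S,\chi)\cong D(\tilde S,\tilde\chi)$ if and only if $h=\tilde h$, $p=\tilde p$, and some group isomorphism $S/F\to\tilde S/\tilde F$ carries $\omega$ to $\tilde\omega$.*

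Lie algebra isomorphisms are not assumed to preserve any grading.

**Corollary D.**

1. *For all $q,\tilde q\in\mathbb C^\times$, we have $D_q\cong D_{\tilde q}$ if and only if $\tilde q\in\{\pm q,\pm q^{-1}\}$.*
2. *Let $\chi,\tilde\chi$ be injective, with images $\Gamma,\tilde\Gamma$ having more than two elements. Then $D\cong\tilde D$ if and only if $\Gamma$ and $\tilde\Gamma$ have the same subgroup of squares and $\Gamma\cap\{\pm1\}=\tilde\Gamma\cap\{\pm1\}$.*

Section 7 gives the corresponding decomposition and classification for $\widehat D_S$.

The quantum torus model and its matrix representations go back to [FFZ, GKL]. The use of scalar multiplicative commutators in Section 6 follows an idea of Alev and Dumas [AD].

## 2. Quoted results

Let $R,\tilde R$ be simple unital algebras whose centre is a field $\Omega$ of characteristic zero.

**(H)** [He, Chapters 1–2]. If $R\ne\Omega$, then $[R,R]$ generates $R$, and $[R,R]/(\Omega\cap[R,R])$ is a simple Lie algebra. If $\dim_\Omega R>16$ and $\mathfrak k$ is the space of skew elements of an $\Omega$-linear involution, then $\mathfrak k$ generates $R$ and $[\mathfrak k,\mathfrak k]$ is simple.

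**(Br)** [Br, Theorem 3]. Suppose both dimensions exceed $4$. Then every Lie isomorphism $R\to\tilde R$ agrees on $[R,R]$ with an injective ring homomorphism or with the negative of an injective antihomomorphism.

**(BBCM)** [BBCM]; see also [BCM, Chapter 6]. Let $\tilde R$ be infinite-dimensional over $\Omega$, and let $\tilde{\mathfrak k}$ be the skew elements of an $\Omega$-linear involution of $\tilde R$. Let $\mathfrak s$ be a perfect Lie ideal of the skew elements of any $\Omega$-algebra with involution. Then every surjective Lie homomorphism $\mathfrak s\to\tilde{\mathfrak k}$ extends to an algebra homomorphism from the associative algebra generated by $\mathfrak s$ to $\tilde R$. (The general theorem gives an extension modulo the centre. Perfectness removes the central term.)

We also use the following standard facts. The *centroid* of a Lie algebra is the algebra of linear maps commuting with all $\operatorname{ad}x$.

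* The centroid of a perfect Lie algebra is commutative. If a Lie algebra remains simple under every field extension, its centroid is the base field.
* A decomposition of a perfect Lie algebra into finitely many indecomposable ideals is unique.
* A possibly twisted loop algebra of a finite-dimensional simple $\mathfrak g$ is centreless and not simple. Its centroid is a Laurent polynomial ring in one variable, over which it has rank $\dim\mathfrak g$ (see [ABP]). In particular, it is indecomposable.

## 3. The quantum torus model

For an abelian group $G$ with a character $\omega$, let $B=B(G,\omega)$ be generated by the group algebra $\mathbb C[G]=\bigoplus_\alpha\mathbb Cu_\alpha$ and a unit $T$, subject to
$$u_\alpha T=\omega(\alpha)Tu_\alpha .$$
The *monomials* $T^nu_\alpha$ form a basis.

The centre $Z(B)$ is spanned by the central monomials. It equals $\mathbb C[\ker\omega][t^{\pm1}]$, with $t=T^k$, if $\omega$ has finite order $k$. Otherwise it equals $\mathbb C[\ker\omega]$. The noncentral monomials span $B'=[B,B]$. Thus $B=Z(B)\oplus B'$, and $B'$ is a free $Z(B)$-module with a basis of monomials.

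Each character $\nu$ of $G$ defines an involution $*_\nu$ of $B$ by
$$T\mapsto T,\qquad u_\alpha\mapsto\nu(\alpha)u_{-\alpha}.$$

Take $A=B(S,\omega)$, with $*=*_1$ and $Z=Z(A)$. Let $Z^+$ and $Z^-$ be the symmetric and skew parts of $Z$. Let $\mathfrak l$ be the Lie algebra of skew elements of $A$, and put $\mathfrak l'=\mathfrak l\cap A'$. Then $\mathfrak l=\mathfrak l'\oplus Z^-$.

The elements $e(\alpha,n)=\chi(\alpha)^nT^nu_\alpha$ satisfy
$$e(\alpha,n)e(\beta,m)=\chi(m\alpha-n\beta)e(\alpha+\beta,n+m),\qquad e(\alpha,n)^*=e(-\alpha,n).$$
The elements $d(\alpha,n)=e(\alpha,n)-e(-\alpha,n)$ span $\mathfrak l$. Define
$$\partial e(\alpha,n)=ne(\alpha,n),\qquad \tau(e(\alpha,n))=\delta_{n,0}1_H(\alpha)\chi(\alpha),\qquad \psi(a,b)=\tfrac12\tau(a\,\partial b).$$
Here $\partial$ is a derivation, $\tau$ is a trace, and $\tau\partial=0$. Hence $\psi$ is a Lie algebra $2$-cocycle.

**Lemma 1.** *$D$ is isomorphic to the central extension $\mathfrak l\oplus\mathbb C\mathbf c$ defined by $\psi$.*

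*Proof.* In this extension, the product formula gives
$$
\begin{aligned}
[d(\alpha,n),d(\beta,m)]={}&s(m\alpha-n\beta)d(\alpha+\beta,n+m)-s(m\alpha+n\beta)d(\alpha-\beta,n+m)\\
&+\big(1_H(\alpha+\beta)[m]_{\chi(\alpha+\beta)}-1_H(\alpha-\beta)[m]_{\chi(\alpha-\beta)}\big)\delta_{n+m,0}\mathbf c .
\end{aligned}\tag{2}
$$
Put $\kappa(\gamma)=1/s(\gamma)$ for $\gamma\notin H$, and $\kappa=0$ on $H$. Then $\kappa$ is odd, and $s(m\gamma)\kappa(\gamma)=[m]_{\chi(\gamma)}$ for $\gamma\notin H$. So the elements $d(\alpha,n)-\delta_{n,0}\kappa(\alpha)\mathbf c$ satisfy the defining relations of $D$.

Choose one $\alpha$ from each pair $\{\alpha,-\alpha\}$ with $2\alpha\ne0$. The corresponding $D^\alpha(n)$, together with $\mathbf c$, span $D$ and map to a basis. ∎

We identify $D$ with $\mathfrak l\oplus\mathbb C\mathbf c$.

**Lemma 2.** *The subspace $Z^-$ is central in $D$. If $k\ge3$, then $\mathfrak l'$ and $[D,D]$ are perfect, and $[D,D]=\mathfrak l'\oplus\mathbb C\mathbf c$.*

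*Proof.* For $\gamma\in H$ we have $\tau(u_\gamma a)=\chi(\gamma)\tau(a)=\tau(u_{-\gamma}a)$. Hence $\tau(Z^-A)=0$, which proves the first assertion.

Let $k\geq 3$ and let $e(\gamma,j)$ be noncentral. If $\omega(\gamma)\ne1$, choose $\alpha$ with $\omega(\alpha)\notin\{1,\omega(\gamma)\}$. If $\omega(\gamma)=1$, choose $\alpha$ with $\omega(\alpha)^j\ne1$. Put $\delta=2\alpha-\gamma$, so that $\chi(\delta)\ne\chi(\gamma)^{\pm1}$. In $\mathfrak l$ we have
$$[d(\alpha,n),d(\gamma-\alpha,j-n)]=s(j\alpha-n\gamma)d(\gamma,j)-s(j\alpha-n\delta)d(\delta,j).$$
As functions of $n$, the two coefficients lie in the spans of disjoint sets of characters of $\mathbb Z$, and the first is nonzero. By independence of characters, $d(\gamma,j)\in[\mathfrak l,\mathfrak l]$. Thus $[\mathfrak l',\mathfrak l']=[\mathfrak l,\mathfrak l]=\mathfrak l'$.

Now choose $\alpha$ with $2\alpha\notin H$. By (2),
$$[d(\alpha,-m),d(\alpha,m)]=s(2m\alpha)d(2\alpha,0)-m\mathbf c .$$
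Since $s(4\alpha)\ne2s(2\alpha)$, the cases $m=1,2$ give $\mathbf c\in[D,D]$. Finally, $D=[D,D]\oplus Z^-$ with $Z^-$ central, so $[D,D]$ is perfect. ∎

**Lemma 3.** *Let $B=B(G,\omega)$, where $\omega$ has order at least $3$. Let $\Omega$ be a field containing $Z(B)$, and put $B_\Omega=B\otimes_{Z(B)}\Omega$. Then $B_\Omega$ is simple with centre $\Omega$, and $B'_\Omega$ is a simple Lie algebra. The set $\{(b,-b):b\in B'_\Omega\}$ generates the algebra $B_\Omega\times B_\Omega^{\rm op}$.*

*Proof.* A monomial basis of $B_\Omega$ consists of units. They are eigenvectors, with pairwise distinct characters, for conjugation by monomials. This proves the assertion about $B_\Omega$, and (H) gives the simplicity of $B'_\Omega$.

By (H), the subalgebra generated by the pairs $(b,-b)$ projects onto both factors. Its intersection with the first factor is therefore an ideal of that factor. This ideal contains $(T,-T)^2+(T^2,-T^2)=(2T^2,0)$, so it is the whole factor. The last assertion follows. ∎

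## 4. Decomposition and proof of Theorem A

### 4.1. Specializing central elements

Let $N$ be either $F$ or $H$. Put $\bar S=S/N$ and $B=B(\bar S,\omega)$. In both cases $\omega$ is injective on the torsion subgroup of $\bar S$. For $r=0,1$, let $\mathfrak k_r$ be the skew elements of $B$ for $*_\nu$, where $\nu=\omega^{-r}$.

Extend each character $\eta$ of $N$ to a character $\xi$ of $S$, and define
$$\rho_\eta:A\to B,\qquad T\mapsto T,\quad u_\alpha\mapsto\xi(\alpha)u_{\bar\alpha}.$$
This map is onto, with kernel generated by the elements $u_\gamma-\eta(\gamma)$ for $\gamma\in N$. The involution exchanges $\ker\rho_\eta$ and $\ker\rho_{\eta^{-1}}$. If $\eta^2=1$, then $\rho_\eta$ intertwines $*$ with $*_\nu$, where $\nu=\xi^{-2}$.

We may multiply $\xi$ by any character of $\bar S$. Since $\mathbb C^\times$ is divisible, a character of $\bar S$ is a square exactly when it is trivial on $\bar S[2]$. For $\eta^2=1$, we therefore normalize $\xi$ as follows.

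* If $\bar S[2]=0$, arrange that $\xi^2=\omega$.
* Otherwise $\bar S[2]=\{0,\zeta\}$ with $\omega(\zeta)=-1$. Arrange that $\xi^2=\omega$ or $\xi^2=1$, according as $\xi^2(\zeta)=-1$ or $1$.

Then $\rho_\eta(\mathfrak l)=\mathfrak k_r$ when $\xi^2=\omega^r$. For $\eta_0=\chi|_N$ we take $\xi=\chi$.

In the second case, $\eta\mapsto\xi^2(\zeta)$ is a well-defined homomorphism from $\{\eta:\eta^2=1\}$ to $\{\pm1\}$. It is onto, because $\eta_0\mapsto-1$.

Let $\bar\tau(T^nu_\alpha)$ be $1$ if $n=0$ and $\omega(\alpha)=1$, and $0$ otherwise. Then
$$\tau=\bar\tau\circ\rho_{\eta_0}.\tag{3}$$

**Proposition 4.** *Suppose $F$ is finite and take $N=F$. Put $a=p$ if $\bar S[2]=0$, and $a=p/2$ otherwise. Then*
$$D\cong\widehat{\mathfrak k}_1\oplus\mathfrak k_1^{\,a-1}\oplus\mathfrak k_0^{\,p-a}\oplus B^{(h-p)/2},\tag{4}$$
*where $\widehat{\mathfrak k}_1$ is the central extension of $\mathfrak k_1$ by $\frac12\bar\tau(x\,\partial y)$. In particular, $D$ is determined by $h$, $p$ and $(S/F,\omega)$.*

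*Proof.* The algebra $\mathbb C[F]$ is central and semisimple. So the maps $\rho_\eta$ identify $A$ with a product of $h$ copies of $B$.

Exactly $|F[2]|=p$ characters satisfy $\eta^2=1$. By the discussion above, $a$ of them contribute $\mathfrak k_1$ to $\mathfrak l$, and the others contribute $\mathfrak k_0$. The remaining factors are exchanged in pairs by $*$. The skew elements of such a pair project isomorphically onto the Lie algebra $B$. By (3), the cocycle is pulled back from the factor $\eta_0$. ∎

### 4.2. Matrices

Let $k<\infty$ and $N=H$, with $S$ arbitrary. The algebra $B$ acts on $\mathbb C[x^{\pm1}]$ by
$$Tx^j=x^{j+1},\qquad u_\alpha x^j=\omega(\alpha)^jx^j .$$
Use the basis $1,x,\dots,x^{k-1}$ over $\mathbb C[t^{\pm1}]$, where $t=x^k$. The $u_\alpha$ span the constant diagonal matrices. Hence $B\to M_k(\mathbb C[t^{\pm1}])$ is onto, and it is an isomorphism because both sides are free of rank $k^2$. Under this isomorphism, $\bar\tau=\frac1k\operatorname{CT}\operatorname{tr}$.

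For $\nu=\omega^{-r}$, the involution $*_\nu$ is the adjoint for the nondegenerate symmetric $\mathbb C[t^{\pm1}]$-bilinear form
$$(x^i,x^j)_r=\begin{cases}t^{(i+j+r)/k},&k\mid i+j+r,\\0,&\text{otherwise}.\end{cases}\tag{5}$$
It suffices to check this on $T$ and $u_\alpha$, where it is immediate.

For $r=1$, the Gram matrix is $t$ times the antidiagonal matrix of ones. Thus $\mathfrak k_1=\mathcal L\mathfrak{so}_k$.

For $r=0$, adjoin $t^{1/2}$. The basis $1,t^{-1/2}x,\dots,t^{-1/2}x^{k-1}$ has constant Gram matrix. The Galois automorphism $t^{1/2}\mapsto-t^{1/2}$ acts on this basis by $\operatorname{diag}(1,-1,\dots,-1)$, the negative of a reflection. Taking fixed points gives $\mathfrak k_0\cong\mathcal L^\sigma\mathfrak{so}_k$.

It remains to identify the cocycle. Write $\rho=\rho_{\eta_0}$ and $R=\operatorname{diag}(0,1,\dots,k-1)$. The derivation $\partial$ is the commutator with $x\frac d{dx}$, so on matrices it equals $kt\frac d{dt}+\operatorname{ad}R$. By (3),
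$$\psi(a,b)=-\varphi(\rho a,\rho b)-\lambda([a,b]),\qquad\lambda(a)=\tfrac1{2k}\operatorname{CT}\operatorname{tr}(R\,\rho a).\tag{6}$$
Consequently
$$\pi(\mathbf c)=-K,\qquad\pi(a)=\rho(a)-\lambda(a)K\quad(a\in\mathfrak l)$$
defines a surjective homomorphism $D\to\widehat{\mathfrak{so}}_k$, with kernel $\mathfrak l\cap\ker\rho$. This proves the first assertion of Theorem B.

**Remark 5.** If $k=1$, then $\mathfrak l=Z^-$, so $[D,D]=0$. If $k=2$, then $\pi$ maps $[D,D]$ onto $\mathbb CK$, so $[D,D]$ is not perfect. If $k\ge3$, it is nonzero and perfect by Lemma 2.

### 4.3. Proof of Theorem A

For finite $S$ we have $F=H$, and $\bar S[2]=0$ exactly when $k$ is odd. Substituting the identifications of §4.2 into (4) gives the decomposition. If $\chi$ is injective and $|S|$ is odd, then $h=p=1$ and $D\cong\widehat{\mathfrak{so}}_{|S|}$.

Conversely, suppose $D$ is an affine Kac–Moody algebra. It is perfect, so $k\ge3$ and $Z^-=0$. Hence $2H=0$. Its centre is one-dimensional, so $\mathfrak l=D/\mathbb C\mathbf c$ is a possibly twisted loop algebra of a simple Lie algebra [K, Chapters 7–8].

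If $0\ne\gamma\in H$, the symmetric central idempotents $(1\pm u_\gamma)/2$ split $\mathfrak l$ into two ideals. Both are nonzero, since they contain $(1\pm u_\gamma)d(\alpha,0)$ for $2\alpha\notin H$. This contradicts indecomposability. Thus $\chi^2$ is injective.

If $S$ were infinite, $A$ would be simple with centre $\mathbb C$, by Lemma 3. Then $\mathfrak l=[\mathfrak l,\mathfrak l]$ would be simple by (H), another contradiction. So $S$ is finite. Injectivity of $\chi^2$ now shows that $\chi$ is injective and $|S|=k$ is odd. ∎

## 5. Proof of Theorem B

Assume $3\le k<\infty$ and $k\ne4$. Put $\theta(a)=-a^*$ and $E=\operatorname{End}_Z(A')$. Let $E^\theta$ consist of the endomorphisms commuting with $\theta$. Let $M\subseteq E^\theta$ be the span of all nonempty products of operators $\operatorname{ad}x$ with $x\in\mathfrak l'$. It is a $Z^+$-submodule.

**Lemma 6.** $M=E^\theta$.

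*Proof.* An element of $E^\theta$ has finitely many matrix entries in a monomial basis. It is therefore defined over a finitely generated subgroup of $S$ that maps onto $S/H$. So we may assume that $S$ is finitely generated.

Then $Z^+$ is a finitely generated $\mathbb C$-algebra, and $E^\theta$ is a finite $Z^+$-module. By Nakayama's lemma, it suffices to show that $M$ maps onto $E^\theta/\mathfrak mE^\theta$ for each maximal ideal $\mathfrak m$ of $Z^+$.

Denote reduction modulo $\mathfrak m$ by a bar. It commutes with taking $\theta$-invariants. We have $\bar Z=\mathbb C\oplus U$, where $U=Z^-/\mathfrak mZ^-$ and $U^2\subseteq\mathbb C$. By §4.2, the fibre of $A$ at any maximal ideal of $Z$ is $M_k(\mathbb C)$. At a $*$-stable maximal ideal, the induced involution is orthogonal, by (5).

*Case 1: $U^2\ne0$.* Choose $v\in U$ with $v^2=1$. For $w\in U$ we have $w=v(vw)$, so $U=\mathbb Cv$. Hence $\bar A\cong M_k(\mathbb C)\times M_k(\mathbb C)$, with the factors exchanged by $*$. Projection to one factor identifies $\bar{\mathfrak l}'$ with $\mathfrak{sl}_k$ and $\bar E^\theta$ with $\operatorname{End}(\mathfrak{sl}_k)$. Burnside's theorem gives the claim.

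*Case 2: $U^2=0$.* Write $\mathfrak{sl}_k=\mathfrak o\oplus\mathfrak p$, where $\mathfrak o=\mathfrak{so}_k$ and $\mathfrak p$ is the space of traceless symmetric matrices. Since $k\ge3$ and $k\ne4$, these are nonisomorphic, nontrivial, irreducible $\mathfrak o$-modules.

The algebra $\bar{\mathfrak l}'$ is an extension of $\mathfrak o$ by the abelian ideal $U\otimes\mathfrak p$. Lift $\mathfrak o$ by Levi's theorem. By complete reducibility, $U\bar A'$ has a complement $W\cong\mathfrak o\oplus\mathfrak p$ in $\bar A'$ that is stable under $\mathfrak o$ and $\theta$. Then $\bar A'=\bar Z\otimes W$, and
$$\bar E^\theta=\operatorname{End}\mathfrak o\oplus\operatorname{End}\mathfrak p\oplus\big(U\otimes\operatorname{Hom}(\mathfrak o,\mathfrak p)\big)\oplus\big(U\otimes\operatorname{Hom}(\mathfrak p,\mathfrak o)\big).$$
By the density theorem, $\operatorname{ad}\mathfrak o$ generates the first two summands.

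Take $0\ne y\in\mathfrak p$. The operator $\operatorname{ad}y$ on $\mathfrak{sl}_k$ has a nonzero component in $\operatorname{Hom}(\mathfrak o,\mathfrak p)$. By invariance of the trace form, its component in $\operatorname{Hom}(\mathfrak p,\mathfrak o)$ is also nonzero. For every $v\in U$, the image of $M$ contains $v\otimes\operatorname{ad}y$. Multiplying on both sides by elements of the first two summands yields the last two summands. ∎

**Proof of (1).** For $x\in\mathfrak l'$, let $I_x\subseteq Z$ be the ideal generated by its coordinates in the free module $A'$. Then $Ex=I_xA'$. This module is $\theta$-stable, so $I_x$ is $*$-stable. Averaging over $\theta$ and applying Lemma 6 gives
$$Mx=E^\theta x=(Ex)^\theta=\mathfrak l'\cap I_xA'.$$
Summing over the elements of an ideal $J$ of $\mathfrak l'$, we obtain $J=\mathfrak l'\cap IA'$, where $I=\sum_{x\in J}I_x$.

Conversely, let $I$ be a $*$-stable ideal of $Z$. The ideal $\mathfrak l'\cap IA'$ contains $zT$ for skew $z\in I$. It contains $z\,d(\alpha,0)$ for symmetric $z\in I$ and $2\alpha\notin H$. So its coordinates generate exactly $I$. This proves the bijection.

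Since $M$ contains the identity, we also have
$$[J,\mathfrak l']=J\quad\text{for every ideal }J\text{ of }\mathfrak l'.\tag{7}$$

**Proof of (2).** We know that $\mathbf c\notin\ker\pi$. Let $\mathfrak J$ be any ideal of $[D,D]$ with $\mathbf c\notin\mathfrak J$, and let $J$ be its image in $\mathfrak l'$. By (1), $tJ=J$. For $y\in J$ and $b\in\mathfrak l'$, the element
$$[ty,b]-[y,tb]=-\tfrac k2\,\tau(y\,tb)\,\mathbf c$$
of $D$ lies in $\mathfrak J$, so it is zero.

Thus $\rho(y)$ is orthogonal to $\rho(\mathfrak l')=\mathcal L\mathfrak{so}_k$ under $\operatorname{CT}\operatorname{tr}$. This form is nondegenerate, so $\rho(J)=0$, and hence $\psi(J,\mathfrak l')=0$. By (7), $J=[\mathfrak J,\mathfrak l']\subseteq\mathfrak J$ as subspaces of $D$. The projection $\mathfrak J\to J$ is injective, so $\mathfrak J=J\subseteq\ker\pi$.

**Proof of (3).** Since $k<\infty$, we have $|\chi|=1$, and $\kappa$ is purely imaginary. So in a unitary module the adjoint of $a\in\mathfrak l$ is $a^\dagger$, where $\dagger$ is the antilinear anti-involution of $A$ with $e(\alpha,n)^\dagger=e(-\alpha,-n)$.

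Let $J=\mathfrak l'\cap\ker\rho$. Fix $x\in J$ and a vector $w$, and put $x_j=t^jx$. Since $\psi(J,\mathfrak l')=0$, the number
$$\|x_j^\dagger w\|^2-\|x_jw\|^2=\langle w,[x_j,x_j^\dagger]w\rangle=\langle w,[x,x^\dagger]w\rangle$$
is independent of $j$.

We have $t\,d(\alpha,n)=\pm d(\alpha,n+k)$. Restrictedness therefore gives $x_jw=0$ for $j\gg0$ and $x_j^\dagger w=0$ for $j\ll0$. The displayed number is thus both nonnegative and nonpositive, so it vanishes. It follows that $x_jw=0$ for $j\ll0$ as well.

For $y\in\mathfrak l'$ and $j\gg0$, both $t^{-j}x$ and $t^jy$ kill $w$. Hence $[x,y]w=[t^{-j}x,t^jy]w=0$. By (7), $Jw=0$. ∎

**Example.** Let $q^2$ have finite order $k\ne1,2,4$. For $D_q$ we have $Z=\mathbb C[y^{\pm1},t^{\pm1}]$, where $y=u_k$ and $y^*=y^{-1}$. The quotients of $[D_q,D_q]/\mathbb C\mathbf c$ by maximal $\mathbb Z$-graded ideals are therefore exactly the following:

* $\mathcal L\mathfrak{sl}_k$, once for each pair $\{z,z^{-1}\}$ of values of $y$ with $z\ne\pm1$;
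* $\mathcal L\mathfrak{so}_k$, at $y=q^k$;
* $\mathcal L\mathfrak{so}_k$ for odd $k$, or $\mathcal L^\sigma\mathfrak{so}_k$ for even $k$, at $y=-q^k$.

## 6. The isomorphism problem

### 6.1. Recovering the character from the associative algebra

Let $G$ be finitely generated, and suppose $\omega$ is injective on its torsion subgroup $G_0$. Write $G=G_0\times P$ with $P$ free, and put $m=|G_0|$. Then $\omega(G_0)$ is the group of all $m$-th roots of unity.

In $B=B(G,\omega)$, put $\varepsilon=\frac1m\sum_{\gamma\in G_0}u_\gamma$. The elements $T^i\varepsilon T^{-j}$, for $0\le i,j<m$, form a full set of matrix units. Hence
$$B\cong M_m(Q),\qquad Q=\varepsilon B\varepsilon\cong B(P,\omega_1),\qquad\omega_1=\omega^m|_P .$$
The generators of $Q$ are $T_1=\varepsilon T^m$ and the $\varepsilon u_\alpha$, which we write as $u_\alpha$. The ring $Q$ is a Noetherian domain. If $\Delta$ is its division ring of fractions, the classical quotient ring of $B$ is $M_m(\Delta)$.

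Order $\mathbb Z\times P$ lexicographically, with the exponent of $T_1$ first. Taking leading terms is multiplicative on $Q\setminus\{0\}$, so it extends to a homomorphism
$$\operatorname{lt}:\Delta^\times\to\mathcal M.$$
Here $\mathcal M$ is the group of nonzero scalar multiples of monomials. The map fixes scalars, and $[\mathcal M,\mathcal M]=\omega_1(P)$.

**Lemma 7.** *Let $G$ be any abelian group and $\omega$ an injective character. Then*
$$\omega(G)=\{\lambda\in\mathbb C^\times:ab=\lambda ba\text{ for some units }a,b\in B(G,\omega)\}.$$

*Proof.* The inclusion $\subseteq$ follows from the defining relation. For the reverse inclusion we may assume that $G$ is finitely generated, since $a^{\pm1},b^{\pm1}$ involve finitely many monomials.

Apply the Dieudonné determinant of $M_m(\Delta)$ to $aba^{-1}b^{-1}=\lambda$. This gives $\lambda^m\in[\Delta^\times,\Delta^\times]$. Applying lt gives $\lambda^m=\omega(\alpha)^m$ for some $\alpha\in P$. Thus $\lambda\in\omega(G_0)\omega(P)=\omega(G)$. ∎

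**Lemma 8.** *Let $G,\tilde G$ be finitely generated, with $\omega,\tilde\omega$ injective on torsion. Suppose $\Phi$ is a $\mathbb C$-algebra isomorphism between the classical quotient rings of $B$ and $\tilde B$. Suppose it intertwines involutions $*_\nu$ and $*_{\tilde\nu}$, and maps $Z(B)$ onto $Z(\tilde B)$. Then $(G,\omega)\cong(\tilde G,\tilde\omega)$.*

*Proof.* By Wedderburn's uniqueness theorem, $m=\tilde m$. Primitive idempotents are conjugate, so after composing $\Phi$ with an inner automorphism we may assume $\Phi(\varepsilon)=\tilde\varepsilon$. Then $\Phi$ restricts to an isomorphism $f:\Delta\to\tilde\Delta$ with $f(Z(Q))=Z(\tilde Q)$.

For some $j$ we have $\varepsilon^*=T^j\varepsilon T^{-j}$. The antiautomorphism $\iota(a)=T^{-j}a^*T^j$ fixes $\varepsilon$. On $Q$, it fixes $T_1$ and sends $u_\alpha$ to a multiple of $u_{-\alpha}$. Define $\tilde\iota$ in the same way. The maps $\Phi\iota$ and $\tilde\iota\Phi$ differ by an inner automorphism fixing $\tilde\varepsilon$. Therefore $f\iota$ and $\tilde\iota f$ differ by an inner automorphism of $\tilde\Delta$.

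The top degree in $\tilde T_1$ is a homomorphism $\deg:\tilde\Delta^\times\to\mathbb Z$, invariant under $\tilde\iota$ and under inner automorphisms. Hence $\deg f(u_\alpha)=\deg f(u_{-\alpha})$, and this degree is zero. Consequently
$$\operatorname{lt}f(u_\alpha)\in\mathbb C^\times u_{g(\alpha)},\qquad\operatorname{lt}f(T_1)\in\mathbb C^\times\tilde T_1^{\,n}u_\beta$$
for a homomorphism $g:P\to\tilde P$, an integer $n$, and some $\beta\in\tilde P$. Taking commutators gives
$$\omega_1(\alpha)=\tilde\omega_1(g\alpha)^n.\tag{8}$$

Put $\Lambda=\omega_1(P)$. By (8), $\Lambda\subseteq\tilde\Lambda^n$, the group of $n$-th powers in $\tilde\Lambda$. By symmetry, $\tilde\Lambda\subseteq\Lambda$. So $\Lambda=\tilde\Lambda=\Lambda^n$.

Let $k_1=|\Lambda|$ if $\Lambda$ is finite, and $k_1=0$ otherwise. The units of $Z(Q)$ are the nonzero multiples of central monomials, and $f$ maps them onto the units of $Z(\tilde Q)$. Therefore
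$$(i,\alpha)\mapsto(ni,\,g\alpha+i\beta)$$
is a bijection $k_1\mathbb Z\times\ker\omega_1\to k_1\mathbb Z\times\ker\tilde\omega_1$.

If $k_1>0$, this forces $n=\pm1$. If $k_1=0$, then $\Lambda$ is infinite and finitely generated, so $\Lambda=\Lambda^n$ forces $n=\pm1$. In either case, $g$ maps $\ker\omega_1$ bijectively onto $\ker\tilde\omega_1$. Together with (8) and $\Lambda=\tilde\Lambda$, this shows that $g'=ng$ is an isomorphism with $\tilde\omega_1g'=\omega_1$.

The character $\omega/(\tilde\omega g')$ of $P$ takes values in the $m$-th roots of unity. It thus equals $\tilde\omega g''$ for a homomorphism $g'':P\to\tilde G_0$. The required isomorphism is $g'+g''$ on $P$ and $(\tilde\omega|_{\tilde G_0})^{-1}\omega$ on $G_0$. ∎

### 6.2. Proof of Theorem C

For an admissible pair, $F$ is finite and $H/F$ is free of finite rank. Sufficiency is therefore Proposition 4.

For necessity, put $B=B(S/F,\omega)$. In this subsection $Z$ denotes $Z(B)$, a Laurent polynomial ring in finitely many variables, possibly none. By the proof of Proposition 4, $\mathfrak l'$ is the direct sum of

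* $p$ *skew summands*, each of the form $\mathfrak k_r\cap B'$, and
* $(h-p)/2$ *linear summands*, each isomorphic to $B'$.

All of them are perfect by Lemma 2.

**Step 1: the summands and their centroids.** There are three cases.

*(a) $S$ is finite.* The summands are the loop algebras of §4.2, with $\mathfrak{sl}_k$ in place of $\mathfrak{gl}_k$. For $k\ne4$ they are indecomposable. Over their centroids, $p$ of them have rank $k(k-1)/2$, and $(h-p)/2$ have rank $k^2-1$.

For $k=4$ we have $\mathcal L\mathfrak{so}_4\cong(\mathcal L\mathfrak{sl}_2)^2$. Also $\mathcal L^\sigma\mathfrak{so}_4\cong\mathcal L\mathfrak{sl}_2$, since a reflection exchanges the two simple ideals of $\mathfrak{so}_4$. So there are $3p/2$ indecomposable summands of rank $3$, and $(h-p)/2$ of rank $15$.

*(b) $S$ is infinite and $H=F$.* Then $B$ is simple and infinite-dimensional, with centre $\mathbb C$. All summands are simple by (H), so their centroids are fields.

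*(c) $H\ne F$.* Then $S$ is finitely generated, and the involution is nontrivial on $Z$. Let $\mathbb K$ and $\mathbb K^+$ be the fraction fields of $Z$ and $Z^+$. They form a quadratic extension.

Let $\mathfrak g$ be a skew summand. For every field $\Omega\supseteq\mathbb K$, the map $b\mapsto(b,b^*)$ induces
$$B_{\mathbb K}\otimes_{\mathbb K^+}\Omega\cong B_\Omega\times B_\Omega^{\rm op},\qquad\mathfrak g\otimes_{Z^+}\Omega\cong\{(b,-b):b\in B'_\Omega\}.\tag{9}$$
The involution becomes the exchange of the two factors. By Lemma 3, $\mathfrak g\otimes_{Z^+}\mathbb K^+$ remains simple under every field extension. Hence it has centroid $\mathbb K^+$, and $\mathfrak g$ is centreless.

Every element of the centroid of $\mathfrak g$ is $Z^+$-linear, so it is multiplication by some $z\in\mathbb K^+$. Apply it to $u_\alpha-u_\alpha^*$ with $\omega(2\alpha)\ne1$. Comparing coordinates gives $z\in Z$. Thus the centroid of $\mathfrak g$ is $Z^+$. In the same way, a linear summand is centreless with centroid $Z$. These centroids are domains, so all summands are indecomposable.

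The ring $Z$ is spanned by its units. The ring $Z^+$ is not: its units involve no $u_\gamma$ with $\gamma\ne0$, whereas it contains $u_\gamma+u_{-\gamma}$ for $0\ne\gamma\in H/F$.

In all three cases, $\mathfrak l'$ is the quotient of $[D,D]$ by its centre. An isomorphism $D\cong\tilde D$ therefore induces $\mathfrak l'\cong\tilde{\mathfrak l}'$, and this matches their indecomposable summands. The centroids distinguish (a), (b) and (c), so both pairs belong to the same case.

**Step 2: case (a).** The smallest rank determines $k$, except that rank $3$ occurs for both $k=3$ and $k=4$. Its multiplicity is $p$ for $k=3$ and $3p/2$ for $k=4$. Since $p$ is a power of $2$, these possibilities are distinguished too. The multiplicities now determine $p$ and $h$. Finally, $(S/F,\omega)$ is the group of $k$-th roots of unity with its inclusion character.

**Step 3: case (b).** We first show that a linear summand cannot be isomorphic to a skew summand $\tilde{\mathfrak g}$. Regard the former as
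$$\{(b,-b):b\in B'\}\subset B\times B^{\rm op},$$
a Lie ideal of the skew elements for the exchange involution. By (BBCM), Lemma 3 and (H), an isomorphism onto $\tilde{\mathfrak g}$ would extend to a surjection $\Phi:B\times B^{\rm op}\to\tilde B$. As $\tilde B$ is simple, $\Phi$ kills one factor. Hence
$$\Phi(T,-T)^2=\pm\Phi(T^2,-T^2).$$
The left side is symmetric, and the right side is skew and nonzero. This is a contradiction.

The two kinds of summands are therefore preserved, so $p=\tilde p$ and $h=\tilde h$. By (BBCM) and (H), an isomorphism of skew summands extends to an isomorphism $B\cong\tilde B$. Lemma 7 gives $\omega(S)=\tilde\omega(\tilde S)$. This suffices, because the characters are injective on $S/F$ and $\tilde S/\tilde F$.

**Step 4: case (c).** The centroids distinguish skew summands from linear ones, so again $p=\tilde p$ and $h=\tilde h$.

Let $\phi:\mathfrak g\to\tilde{\mathfrak g}$ be an isomorphism of skew summands. It identifies their centroids $Z^+$ and $\tilde Z^+$, and hence their fraction fields. Choose an extension $\Omega$ of this field containing both $\mathbb K$ and $\tilde{\mathbb K}$. By (9), $\phi$ induces $B'_\Omega\cong\tilde B'_\Omega$. Extend this by the identity of $\Omega$ to a Lie isomorphism $B_\Omega\to\tilde B_\Omega$.

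By (Br), its restriction to $B'_\Omega$ is $\mu$ for an injective homomorphism $\mu$, or $-\mu$ for an injective antihomomorphism $\mu$. By the generation statement in (H), $\mu$ is $\Omega$-linear and surjective. In the two cases respectively, put
$$\Phi(a,b)=(\mu a,\mu b)\qquad\text{or}\qquad\Phi(a,b)=(\mu b,\mu a).$$
Then $\Phi:B_\Omega\times B_\Omega^{\rm op}\to\tilde B_\Omega\times\tilde B_\Omega^{\rm op}$ is an isomorphism of algebras with involution, and it extends $\phi$.

By Lemma 3 and (9), $\mathfrak g$ generates $B_{\mathbb K}$ over $\mathbb K^+$, and likewise for $\tilde{\mathfrak g}$. So $\Phi$ restricts to an isomorphism $B_{\mathbb K}\to\tilde B_{\tilde{\mathbb K}}$ of algebras with involution. It maps $Z$ onto $\tilde Z$, since these are the integral closures of $Z^+$ and $\tilde Z^+$ in the respective centres. Pass to classical quotient rings and apply Lemma 8. ∎

### 6.3. Proof of Corollary D

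For $S=\mathbb Z$ we have $h=p=1$. The pairs $(\mathbb Z,\omega)$ and $(\mathbb Z,\tilde\omega)$ are isomorphic exactly when $\tilde q^2=q^{\pm2}$.

For injective $\chi$ we have $h=p=|\Gamma\cap\{\pm1\}|$. The pair $(S/F,\omega)$ is the subgroup of squares in $\Gamma$ with its inclusion character.

Sufficiency follows from Proposition 4, and necessity for $k\ge3$ follows from Theorem C. Remark 5 separates the cases $k=1$, $k=2$ and $k\ge3$. In part (1), a value $k\le2$ determines $q^2$. In part (2), $k=1$ is excluded, and $k=2$ forces $\Gamma=\{\pm1,\pm i\}$. ∎

## 7. The trigonometric algebras of type $D$

In [GLTW3, §2], $\widehat A_S$ is spanned by a central element $\mathbf c$ and elements $A_{\alpha,m}$, with
$$[A_{\alpha,m},A_{\beta,n}]=s(m\beta-n\alpha)A_{\alpha+\beta,m+n}+m\,\delta_{\alpha+\beta,0}\delta_{m+n,0}\mathbf c .$$
The algebra $\widehat D_S$ is the fixed subalgebra of an involution, shown there to be conjugate to $A_{\alpha,m}\mapsto-A_{-\alpha,m}$.

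**Corollary E.** *For finite $S$ and any $\chi$, the algebra $\widehat D_S$ is obtained by giving every loop summand of $D/\mathbb C\mathbf c$ in Theorem A its standard affine central extension and identifying the central elements. Theorem C also holds with $\widehat D_S$ in place of $D$.*

*Proof.* Put $A_{\alpha,m}=e(-\alpha,m)$. Then $\widehat D_S$ is the extension of $\mathfrak l$ by the cocycle $\tau_0((\partial a)b)$, where $\tau_0$ extracts the coefficient of $1$. If $F$ is finite, orthogonality of characters gives
$$\tau_0=\frac1h\sum_\eta\tau_0\circ\rho_\eta .$$
So the cocycle is the sum of the cocycles $\tau_0((\partial a)b)$ on the summands of $\mathfrak l$ in Proposition 4. The weight is $1/h$ on each $\mathfrak k_r$ and $2/h$ on each copy of $B$.

For finite $S$, the calculation in (6) shows that each term is cohomologous to a nonzero multiple of the standard cocycle. For $\mathfrak k_0$, the change of basis in §4.2 changes $t\frac d{dt}$ by an inner derivation of the matrix algebra, which adds only a coboundary. This proves the first assertion, with each central element rescaled by the appropriate nonzero factor.

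The same description shows that $\widehat D_S$ depends only on $h$, $p$ and $(S/F,\omega)$. Conversely, for an admissible pair, its derived algebra modulo its centre is $\mathfrak l'$. Section 6.2 recovered all three invariants from $\mathfrak l'$ alone. ∎
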